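\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\tw}{{\rm tw}}
\newcommand{\treea}{{\rm tree}\textnormal{-}\alpha}
\newcommand{\treex}{{\rm tree}\textnormal{-}\chi}
\newcommand{\val}{{\rm val}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}

\title{Sharp Asymptotics for Treewidth in Terms of\\
Tree-Independence Number and Tree-Chromatic Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F(a,k)$ be the maximum of $\tw(G)+1$ over all graphs $G$ with tree-independence number at most $a$ and tree-chromatic number at most $k$.
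Koutsoutis, Krause, Liu, Redzic, and Ueckerdt proved that $F(a,2)$ is not $o(a\log\log a)$, and Lin proved that $F(a,k)=\Theta(ka\log a)$ for $a,k\geq2$.
We determine the leading constant for every fixed $k\geq1000$: we have $F(a,k)=(c_k+o(1))\,a\log_2a$, where $c_k=k-\log_2(32/27)+O(1/k)$ is given by an explicit series.
For every fixed $k\geq2$ we prove that $F(a,k)\geq(k-1-o(1))\,a\log_2a$, which matches Lin's upper bound up to replacing $k-1$ by $k$.
\end{abstract}

\section{Introduction}\label{sec:introduction}

A \emph{tree-decomposition} of a graph $G$ consists of a tree $T$ and \emph{bags} $X_t\subseteq V(G)$ for $t\in V(T)$, such that each edge has both ends in some bag, and the nodes whose bags contain any given vertex form a non-empty subtree of $T$.
Different ways of measuring the bags lead to different graph parameters.
The \emph{treewidth} $\tw(G)$ \cite{Halin,RS} is one less than the smallest possible size of a largest bag.
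The \emph{tree-independence number} $\treea(G)$, due to Yolov \cite{Yolov} and to Dallard, Milani\v{c}, and \v{S}torgel \cite{DMS}, is the least $a$ such that some tree-decomposition has $\alpha(G[X_t])\leq a$ for all $t$.
Seymour's \emph{tree-chromatic number} $\treex(G)$ \cite{Seymour} is the least $k$ such that some tree-decomposition has $\chi(G[X_t])\leq k$ for all $t$.

A graph $H$ has at most $\alpha(H)\chi(H)$ vertices, which suggests the following relation between the three parameters.

\begin{question}[{\cite[Question 8.4]{DMS}}]\label{que:product}
Is $\tw(G)+1$ always at most $\treea(G)\cdot\treex(G)$?
\end{question}

For integers $a,k\geq2$, the best possible bound of this kind is
\[
F(a,k)=\max\{\tw(G)+1:\ \treea(G)\leq a,\ \treex(G)\leq k\}.
\]
Koutsoutis, Krause, Liu, Redzic, and Ueckerdt \cite{KKLRU} answered Question~\ref{que:product} negatively.
Using Burling graphs, they ruled out every bound $\tw(G)\leq h(\treea(G))\cdot f(\treex(G))$ in which $f$ is arbitrary and $h$ is non-decreasing with $h(x)=o(x\log\log x)$.
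They also showed that $F(a,k)\leq a^2k$.
Lin \cite{Lin} recently found the order of magnitude:
\[
\frac{1}{9\log_23}\,ka\log_2a\ \leq\ F(a,k)\ \leq\ ka\,(1+\lfloor\log_2a\rfloor).
\]
For fixed $k$ and $a\to\infty$, Lin's construction gives the coefficient $\lfloor k/2\rfloor/\log_23$ of $a\log_2a$, which is less than a third of the coefficient in the upper bound.

Our main result determines this coefficient exactly for all $k\geq1000$.
With $0\ln0=0$, put
\[
d_h=(h+1)\ln(2h+2)-(2h+1)\ln(2h+1)+h\ln(2h)
\quad\text{and}\quad
D(p)=\sum_{h\geq0}d_hp^h .
\]

\begin{theorem}\label{thm:exact}
For every fixed integer $k\geq1000$, as $a\to\infty$,
\[
F(a,k)=(c_k+o(1))\,a\log_2a,\qquad\text{where}\quad c_k=\frac{k\ln2}{D(1/k)}.
\]
\end{theorem}

Since $d_0=\ln2$ and $d_1=\ln(32/27)$, we have $c_k=k-0.2451\ldots+O(1/k)$.
In particular, the upper bound in \cite{Lin} is not asymptotically tight for any of these $k$.
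For the whole range of $k$, we locate the coefficient between $k-1$ and $k$.

\begin{theorem}\label{thm:all-k}
For every fixed integer $k\geq2$, as $a\to\infty$,
\[
F(a,k)\geq(k-1-o(1))\,a\log_2a .
\]
\end{theorem}

We prove the lower bound of Theorem~\ref{thm:exact} already for $k\geq100$.
Neither threshold has been optimized, and we do not know whether Theorem~\ref{thm:exact} holds for $2\leq k<1000$.

As in \cite{KKLRU,Lin}, the first step is to remove treewidth from the problem.
The \emph{$1$-completion} $C(H)$ arises from $H$ by giving each pair of non-adjacent vertices a new common neighbor of degree two.
It is proved in \cite{KKLRU} that if $H$ has an edge and at least three vertices, then $\tw(C(H))+1=|V(H)|$, $\treea(C(H))\leq\alpha(H)$, and $\treex(C(H))=\treex(H)$.
The next statement is implicit in both papers.

\begin{proposition}\label{prop:reduction}
For $a,k\geq2$, the number $F(a,k)$ is the maximum order of a graph $H$ with $\alpha(H)\leq a$ and $\treex(H)\leq k$.
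\end{proposition}

\begin{proof}
If $\treex(G)\leq k$, then each bag of a decomposition witnessing $\treea(G)\leq a$ induces such a graph $H$, and one of these bags has at least $\tw(G)+1$ vertices.
Conversely, there are such graphs $H$ with more than $a$ vertices, for example a matching with $a$ edges.
Each of them has an edge and at least three vertices, so $C(H)$ shows that $F(a,k)\geq|V(H)|$.
\end{proof}

The remaining sections are arranged as follows.
In Section~\ref{sec:patterns} we study a weighted problem on labelled intervals.
In Section~\ref{sec:construction} we turn its solution into unweighted graphs without loss in the constant, which gives both lower bounds.
Section~\ref{sec:upper} contains the matching upper bound.

\section{Patterns on intervals}\label{sec:patterns}

Intervals serve as vertices in the shift graphs, whose tree-chromatic number is at most two \cite{Seymour}, and Lin \cite{Lin} uses intervals at logarithmically many scales.
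We also use intervals of all scales, but we label them and allow them to interact however they overlap.

Fix integers $k\geq2$ and $b,\ell\geq1$, and put $p=1/k$ and $\Omega=\Z_k^b$.
A \emph{pattern} on $[n]=\{1,\dots,n\}$ is a pair $(I,f)$, where $I\subseteq[n]$ is a non-empty interval of integers and $f\colon I\to\Omega$.
For $c\in\Z_k$, the function $f+c$ is obtained by adding $c$ to every coordinate of every value of $f$.
Patterns $(I,f)$ and $(I',f')$ \emph{conflict} if $I\cap I'\neq\emptyset$ and there is $c\neq0$ with $f'=f+c$ on $I\cap I'$.
The \emph{weight} of $I=[u,v]$ is $w(I)=1/(v-u)$ if $v-u\geq\ell$, and $w(I)=0$ otherwise.
Our aim is to bound
\[
\val(S)=\sum_{(I,f)\in S}w(I)\,|\Omega|^{-|I|}
\]
for conflict-free sets $S$ of patterns.

We begin with an inequality for real intervals, which we call \emph{segments}; $|A|$ denotes the length of a segment $A$.
If $A$ lies to the left of $B$, the lengths are $\lambda$ and $\rho$, and the gap between them has length $g$, define
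\begin{equation}\label{eq:Lambda}
\Lambda(A,B)=\int_A\int_B\frac{dz\,dy}{z-y}
=\varphi(\lambda+g+\rho)-\varphi(\lambda+g)-\varphi(g+\rho)+\varphi(g),
\end{equation}
where $\varphi(x)=x\ln x$.
Taking $\lambda=\rho=1/2$ and $g=h$ gives
\begin{equation}\label{eq:dh}
d_h=\int_0^{1/2}\!\!\int_0^{1/2}\frac{d\xi\,d\zeta}{h+\xi+\zeta}.
\end{equation}
The value $\Lambda(A,B)$ is largest when $g=0$, and then it is $\lambda+\rho$ times the binary entropy of $\lambda/(\lambda+\rho)$.
The entropy of $\frac12+\varepsilon$ is at most $\ln2-2\varepsilon^2$, so
\begin{equation}\label{eq:entropy}
\Lambda(A,B)\leq(\lambda+\rho)\ln2-\frac{(\lambda-\rho)^2}{2(\lambda+\rho)}.
\end{equation}

\begin{lemma}\label{lem:segments}
Let $p\leq1/100$.
Divide a segment of length $x$ into consecutive segments $A_1,B_1,\dots,A_m,B_m$, where $|A_i|\geq0$ and $|B_i|>0$, and let $M_i\subseteq A_i$ be segments.
Then
\[
\sum_{i\leq j}p^{j-i}\Lambda(A_i,B_j)+2\sum_{i<j}p^{j-i}\Lambda(A_i,M_j)-(1-2p)\sum_i\Lambda(M_i,B_i)\leq D(p)\,x .
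\]
\end{lemma}

\begin{proof}
Extend the sequence to all $i\in\Z$ by segments of length zero, and read $0/0$ as $0$.
Put $x_i=|A_i|+|B_i|$, $e_i=|A_i|-|B_i|$, and
\[
\beta_i=\frac{e_i^2}{x_i},\qquad
\gamma_i=\frac{(x_i-x_{i+1})^2}{x_i+x_{i+1}},\qquad
\beta=\sum_i\beta_i,\qquad\gamma=\sum_i\gamma_i .
\]
Let $\Sigma_h=\sum_i\Lambda(A_i,B_{i+h})$.
By \eqref{eq:entropy}, $\Sigma_0\leq d_0x-\beta/2$.

Let $h\geq1$.
Let $\lambda,g,\rho$ be the three lengths belonging to the pair $(A_i,B_{i+h})$, and let $\sigma=\lambda+g+\rho=x_i+\dots+x_{i+h}$.
Terms with $\sigma=0$ can be ignored.
The function $\kappa(y,y')=y\ln(y/y')-y+y'$ satisfies
\[
\frac{(y-y')^2}{2\max\{y,y'\}}\leq\kappa(y,y')\leq\frac{(y-y')^2}{y'},
\]
by Taylor's theorem and by $\ln r\leq r-1$, respectively.
Put $z=\sigma/(2h+2)$ and $L_i=\sigma\ln(2h+2)-(\sigma+g)\ln(2h+1)+g\ln(2h)$.
Then \eqref{eq:Lambda} gives
\begin{align}
\Lambda(A_i,B_{i+h})
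&=L_i+\kappa(g,2hz)-\kappa(\lambda+g,(2h+1)z)-\kappa(g+\rho,(2h+1)z)\notag\\
&\leq L_i+\frac{(g-h(\lambda+\rho))^2}{h(h+1)\sigma}-\frac{(\lambda-\rho)^2}{4\sigma}.\label{eq:window}
\end{align}
As $i$ ranges over $\Z$, the values of $\sigma$ add up to $(h+1)x$ and those of $g$ add up to $hx$.
Hence $\sum_iL_i=d_hx$.

For $h=1$ we have $g-\lambda-\rho=e_{i+1}-e_i$ and $x_i-x_{i+1}=2(\lambda-\rho)-(e_i+e_{i+1})$.
By Cauchy--Schwarz, $(e_i\pm e_{i+1})^2\leq\sigma(\beta_i+\beta_{i+1})$.
So the middle term of \eqref{eq:window} is at most $(\beta_i+\beta_{i+1})/2$, and $\gamma_i\leq8(\lambda-\rho)^2/\sigma+2(\beta_i+\beta_{i+1})$.
Summing over $i$ yields
\[
\Sigma_1\leq d_1x+2\beta-\gamma/32 .
\]

For $h\geq2$, let $\Delta$ be the sum of the absolute differences of consecutive terms of the sequence $|A_i|,|B_i|,\dots,|A_{i+h}|,|B_{i+h}|$.
Comparing the first $h$ inner terms with $\lambda$ and the last $h$ with $\rho$ gives $|g-h(\lambda+\rho)|\leq h\Delta$.
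Moreover,
\[
\Delta\leq2\sum_{j=i}^{i+h}|e_j|+\frac12\sum_{j=i}^{i+h-1}|x_j-x_{j+1}|,
\qquad\text{so}\qquad
\frac{\Delta^2}{\sigma}\leq8\sum_{j=i}^{i+h}\beta_j+\sum_{j=i}^{i+h-1}\gamma_j
\]
by Cauchy--Schwarz.
Thus $\Sigma_h\leq d_hx+8(h+1)\beta+h\gamma$.
Since $p\leq1/100$, we have $\sum_{h\geq2}hp^h\leq p/32$ and $2p+8\sum_{h\geq2}(h+1)p^h\leq0.1$.
Therefore
\begin{equation}\label{eq:main-sum}
\sum_{i\leq j}p^{j-i}\Lambda(A_i,B_j)\leq D(p)\,x-0.4\beta .
\end{equation}

It remains to treat the segments $M_j$.
Call $i\in[m]$ \emph{balanced} if $|B_i|\geq x_i/4$; otherwise $x_i\leq4\beta_i$.
If $j$ is balanced, then $\Lambda(M_j,B_j)\geq|M_j||B_j|/x_j\geq|M_j|/4$.
So $|M_j|\leq4\Lambda(M_j,B_j)+4\beta_j$ for all $j$.
Let $i<j$.
If $i$ is balanced, then $\Lambda(A_i,M_j)\leq|A_i||M_j|/|B_i|\leq3|M_j|$.
Otherwise $\Lambda(A_i,M_j)\leq4\beta_i+|M_j|$ by \eqref{eq:entropy}.
Consequently,
\[
2\sum_{i<j}p^{j-i}\Lambda(A_i,M_j)
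\leq\frac{2p}{1-p}\Big(12\sum_j\Lambda(M_j,B_j)+16\beta\Big)
\leq(1-2p)\sum_j\Lambda(M_j,B_j)+0.4\beta .
\]
Adding this to \eqref{eq:main-sum} proves the lemma.
\end{proof}

For the rest of this section, fix a conflict-free set $S$ of patterns on $[n]$.
For $f\colon[n]\to\Omega$, call an interval $I$ \emph{good with color $c$} if $(I,f|_I-c)\in S$.
This depends only on $f|_I$, and adding a constant to $f|_I$ adds the same constant to the color.
As $S$ is conflict-free, a good interval has only one color, and \emph{intersecting good intervals have the same color}.
For uniformly random $f$ we obtain
\begin{equation}\label{eq:value}
k\cdot\val(S)=\sum_Iw(I)\Pr[I\text{ is good}].
\end{equation}

Given $f$, let $t_0=0$, and let $t_j$ be the smallest right end of a good interval contained in $(t_{j-1},n]$, as long as there is one.
This defines $t_1<\dots<t_m$ and \emph{blocks} $Q_j=(t_{j-1},t_j]$ for $j\in[m]$, followed by a possibly empty block $Q_{m+1}=(t_m,n]$.
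No good interval starts in $Q_{m+1}$.
For $j\in[m]$, all good intervals starting in $Q_j$ contain $t_j$, so they have a common color $c_j$.
One of them lies inside $Q_j$.

Adding a constant to $f$ on each block, where the constants may differ, does not change the blocks.
We call the functions obtained in this way \emph{equivalent} to $f$.
On each equivalence class, $c_1,\dots,c_m$ are independent and uniform.
For $j\in[m]$, let $l_j$ be the smallest element of $Q_j$ that starts a good interval for some function equivalent to $f$, and put $l_{m+1}=n+1$.
These numbers depend only on the class of $f$, and they have the following property for every $j\in[m]$.
\begin{itemize}
\item[$(*)$] There is a function $f'$ that agrees with $f$ on $[1,t_j]$ and has a good interval of color $c_j$ starting at $l_j$.
\end{itemize}
To see this, take an equivalent function with a good interval starting at $l_j$.
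Add a constant to all of it so that it agrees with $f$ on $Q_j$, and then replace it by $f$ on the earlier blocks.

This already suffices for the bound behind Theorem~\ref{thm:all-k}.
We identify an interval of integers $[u,u')$ with the segment from $u$ to $u'$.
By Jensen's inequality, $w([u,v])\leq\Lambda([u,u+1),[v,v+1))$ for $u<v$.
So if $A$ lies to the left of $B$, then the intervals starting in $A$ and ending in $B$ have total weight at most $\Lambda(A,B)$.

\begin{lemma}\label{lem:val-all}
For every $k\geq2$, we have $\val(S)\leq\dfrac{\ln2+1/\ell}{k-1}\,n$.
\end{lemma}

\begin{proof}
Suppose that a good interval $I$ starts in $Q_i$ and contains $l_j$, where $i<j\leq m$.
It contains $t_i,\dots,t_{j-1}$, so its color is $c_i=\dots=c_{j-1}$.
This color is also $c_j$: either $I$ contains $t_j$, or $I\subseteq[1,t_j]$ and we apply $(*)$.

Hence, if $j$ is largest with $c_i=\dots=c_j$, then every good interval starting in $Q_i$ starts in $[l_i,t_i]$ and ends in $[t_i,l_{j+1})$.
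By \eqref{eq:entropy}, these intervals have total weight at most $(\ln2+1/\ell)(l_{j+1}-l_i)$, where the term $1/\ell$ accounts for those starting at $t_i$.
So on each equivalence class the expected weight of all good intervals is at most
\[
(\ln2+1/\ell)\sum_{i\leq j}p^{j-i}(l_{j+1}-l_j)\leq\frac{\ln2+1/\ell}{1-p}\,n .
\]
Now apply \eqref{eq:value}.
\end{proof}

For the exact constant we need better control of good intervals that reach $l_j$ but not $t_j$.
Let $s_j$ be the largest element of $Q_j$ that starts a good interval for $f$ itself, and put
\[
A_j=[l_j,t_j),\qquad B_j=[t_j,l_{j+1}),\qquad M_j=[s_j,t_j)\subseteq A_j .
\]
For $I=[u,v]$ with $u\in[l_i,t_i]$ for some $i\in[m]$, define
\[
\pi(I)=
\begin{cases}
1&\text{if $v\in B_i$ and $u\leq s_i$},\\
2p&\text{if $v\in B_i$ and $u>s_i$},\\
p^{j-i}&\text{if $v\in B_j$ with $j>i$},\\
2p^{j-i}&\text{if $v\in M_j$ with $j>i$}.
\end{cases}
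\]
In all other cases let $\pi(I)=0$.

\begin{lemma}\label{lem:pi}
Every interval $I=[u,v]$ satisfies $\Pr[I\text{ is good}]\leq\E\,\pi(I)$.
\end{lemma}

\begin{proof}
Let $j\geq0$ be largest with $t_j\leq v$, and let $Q=(t_j,v]$.
Condition on $j$ and $t_1,\dots,t_j$, on the restrictions of $f$ to $Q_1,\dots,Q_j$ up to additive constants, and on $f|_Q$.
Let $\mathcal F$ be the set of functions consistent with these data.
On $\mathcal F$, the colors $c_1,\dots,c_j$ and the restriction of $f$ to $(v,n]$ are independent and uniform.
We prove the inequality conditionally on $\mathcal F$.

We may assume that $I$ is good for some $f^*\in\mathcal F$, say with color $c$.
No good interval lies inside $Q$, so $u\in Q_i$ for some $i\leq j$.
Each $f\in\mathcal F$ is equivalent to a function that agrees with $f^*$ on $[1,v]$.
Hence $u\in[l_i,t_i]$ throughout $\mathcal F$.
Whenever $I$ is good, its color is $c_i=\dots=c_j$.

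Suppose first that no function in $\mathcal F$ has a good interval starting in $Q$.
By $(*)$, we then have $l_{j+1}>v$, that is, $v\in B_j$, throughout $\mathcal F$.
If $j>i$, then $\Pr[I\text{ is good}]\leq p^{j-i}=\pi(I)$.
If $j=i$, then $\pi(I)=1$ whenever $I$ is good.

Now suppose that some function in $\mathcal F$ has a good interval starting in $Q$.
Let $I$ be good for $f_1\in\mathcal F$, and let $J$ start in $Q$ and be good for $f_2\in\mathcal F$.
Since $f_1$ and $f_2$ agree on $Q$, some function agrees with $f_1$ on $I$ and with $f_2$ on $J$.
As $I$ and $J$ intersect, their colors are equal.
It follows that throughout $\mathcal F$ every good interval starting in $Q$ has color $c$, and so does $I$ whenever it is good.
In particular,
\[
\Pr[I\text{ is good}]\leq\Pr[c_i=\dots=c_j=c]=p^{j-i+1}.
\]
Let $\mathcal E$ be the event that some good interval starts after $v$ and that those among them with the smallest left end have color $c$.
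Adding constants to $f$ on $(v,n]$ shows that $\Pr[\mathcal E]\leq p$.
Suppose that $\mathcal E$ fails and $v\notin B_j$.
Then $j<m$ and $l_{j+1}\in Q$, so $c_{j+1}=c$ by $(*)$.
If $s_{j+1}>v$, then the first good intervals starting after $v$ would start in $Q_{j+1}$, and $\mathcal E$ would hold.
So $s_{j+1}\leq v<t_{j+1}$, that is, $v\in M_{j+1}$.

Thus, whenever $\mathcal E$ fails, $v$ lies in $B_j$ or in $M_{j+1}$, and $\pi(I)\geq2p^{j-i+1}$ because $2p\leq1$.
Therefore $\E\,\pi(I)\geq2(1-p)p^{j-i+1}\geq p^{j-i+1}$.
\end{proof}

\begin{lemma}\label{lem:val-exact}
For every $k\geq100$, we have $\val(S)\leq\dfrac{D(1/k)+4/\ell}{k}\,n$.
\end{lemma}

\begin{proof}
By \eqref{eq:value} and Lemma~\ref{lem:pi}, it suffices to show that $\sum_Iw(I)\pi(I)\leq(D(p)+4/\ell)n$ for every $f$.
For fixed $v$, the sum of $\pi([u,v])$ over $u\in\{s_1,t_1,\dots,s_m,t_m\}$ is at most $4$.
So the intervals with these left ends contribute at most $4n/\ell$.
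The other intervals contribute at most the left-hand side of the inequality in Lemma~\ref{lem:segments}, which is at most $D(p)n$.
\end{proof}

\section{From patterns to graphs}\label{sec:construction}

The conflict graph of the patterns on $[n]$ has tree-chromatic number at most $k$, and its weights could be removed by a blowup, as in \cite{KKLRU}.
However, there are exponentially many patterns, so this would give only a doubly logarithmic factor.
Instead, we place one pattern system of fixed size at each node of a deep tree, and we sample the vertices.

Throughout this section, fix $k\geq2$, $\ell\geq1$ and $\theta>0$ such that
\begin{equation}\label{eq:theta}
\val(S)\leq\theta n\quad\text{for all $b,n\geq1$ and all conflict-free sets $S$ of patterns on $[n]$.}
\end{equation}
Let $P$ be a large integer, and put
\[
\eta=\frac1{\ln P},\qquad K=\ln^2P,\qquad b=\lceil\ln^5P\rceil,\qquad R=kPb,\qquad\omega=\sum_{I\subseteq[P]}w(I).
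\]
As $P\to\infty$, we have $\omega=\sum_{d=\ell}^{P-1}(P-d)/d\sim P\ln P$ and $\ln R\sim\ln P$.
We take $P$ so large that $\eta\leq1/2$, $K\geq6$, and
\begin{equation}\label{eq:parameters}
\frac{\omega}{\theta P}\leq\frac K3,\qquad
\Big(\frac\omega\theta+\eta\Big)\Big(1-\frac\eta K\Big)^{b-1}\leq\eta .
\end{equation}

For $L\geq1$, let $\Gamma$ be the complete $R$-ary rooted tree with depths $0,\dots,L-1$.
Index the children of each inner node by the triples $(x,y,c)\in[P]\times[b]\times\Z_k$.
A \emph{route}, \emph{born} at a node $s$ with an interval $I\subseteq[P]$, is generated as follows, with all random choices independent.
\begin{itemize}
\item The route visits $s$ and has there the pattern $(I,f)$, where $f\colon I\to\Omega$ is uniformly random.
\item If it has the pattern $(I',f')$ at an inner node $t$, then it visits the children $(x,y,f'(x)_y)$ of $t$ for all $x\in I'$ and $y\in[b]$.
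At each of these it has a pattern $([P],f'')$ with a new uniformly random $f''$.
\end{itemize}
Given a finite list of routes, their \emph{route graph} has a vertex for each entry of the list.
Two routes are adjacent if one of them is born at a node that both visit and at which their patterns conflict.

\begin{lemma}\label{lem:route-chi}
Every route graph has tree-chromatic number at most $k$.
\end{lemma}

\begin{proof}
Replace each node $t$ of $\Gamma$ by a path $(t,1),\dots,(t,P)$, and join $(t,x)$ to $(t',1)$ for each child $t'$ of $t$ whose index begins with $x$.
Put a route into the bag at $(t,x)$ if it has a pattern $(I,f)$ at $t$ with $x\in I$, and color it in this bag by the first coordinate of $f(x)$.
The bags containing a route form a subtree, and conflicting patterns share a position.
So this is a tree-decomposition.

Suppose that two routes in the bag at $(t,x)$ are adjacent because of a conflict at $s$.
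One of them is born at $s$, so $s$ is $t$ or an ancestor of $t$.
Conflicting patterns differ in every coordinate at every common position, so the two routes visit no common child of $s$.
Hence $s=t$, and the routes have different colors.
\end{proof}

A \emph{plan} assigns to each node $t$ a conflict-free set $S_t$ of patterns on $[P]$.
A route born at $s$ \emph{fits} the plan if its pattern at $s$ belongs to $S_s$, and its pattern at every other visited node $t$ conflicts with no member of $S_t$.
All members of a stable set of a route graph fit one plan: let $S_t$ consist of the patterns at $t$ of the members born at $t$.

For a fixed plan, define
\[
g_t=\frac1{\theta P}\sum_Iw(I)\Pr[\text{a route born at $t$ with interval $I$ fits the plan}].
\]
Each $g_t$ is at most $1$ by \eqref{eq:theta}.
The next lemma shows that all $L$ levels together achieve little more than a single level can.

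\begin{lemma}\label{lem:plan}
Every plan satisfies $\sum_{t\in V(\Gamma)}R^{-{\rm depth}(t)}g_t\leq1+2\eta$.
\end{lemma}

\begin{proof}
Let $q_t$ be the probability that a route entering $t$ from above, hence with a uniformly random pattern $([P],f)$ at $t$, has no conflict with the plan at $t$ or below.
Let $W_t$ be $g_t$ plus the average of $W$ over the children of $t$.
Here we give each leaf $R$ dummy children with $q=1$ and $W=0$.
The sum in the lemma is the value of $W$ at the root.
We prove by induction towards the root that
\begin{equation}\label{eq:invariant}
W_t\leq1+2\eta-\eta q_t\qquad\text{and}\qquad W_t\leq K(1-q_t).
\end{equation}
Both inequalities hold for the dummy nodes.

Consider a node $t$ of $\Gamma$.
For $x\in[P]$, let $\bar q_x$ and $\overline W_x$ be the averages of $q$ and $W$ over the $kb$ children $(x,y,c)$ of $t$.
These averages also satisfy \eqref{eq:invariant}.
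A route whose interval at $t$ contains $x$ avoids all conflicts at these children and below them with probability
\[
\prod_{y\in[b]}\Big(\frac1k\sum_{c\in\Z_k}q_{(x,y,c)}\Big)\leq\bar q_x^{\,b},
\]
by the inequality of arithmetic and geometric means.
In particular, $q_t\leq\bar q_x^{\,b}$ for every $x$.

Call $x$ \emph{light} if $K(1-\bar q_x)\leq\eta$, and \emph{heavy} otherwise.
Apply \eqref{eq:theta} to the members of $S_t$ inside each maximal interval of light positions, and apply the last estimate to the intervals containing a heavy position.
This gives
\[
g_t\leq\frac1P\Big(\sum_{x\text{ light}}1+\sum_{x\text{ heavy}}\frac\omega\theta\,\bar q_x^{\,b}\Big).
\]
So $W_t+\eta q_t$ is at most an average of $P$ terms.
The term of a light $x$ is $1+\overline W_x+\eta\leq1+2\eta$.
By \eqref{eq:parameters}, the term of a heavy $x$ is
\[
\overline W_x+\Big(\frac\omega\theta+\eta\Big)\bar q_x^{\,b}\leq\overline W_x+\eta\bar q_x\leq1+2\eta .
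\]
This proves the first inequality in \eqref{eq:invariant}.

If $q_t\leq1/2$, then the second inequality follows from the first.
Otherwise $\bar q_x>1/2$ for all $x$, so $1-q_t\geq1-\bar q_x^{\,2}\geq\frac32(1-\bar q_x)$ and $\overline W_x\leq\frac23K(1-q_t)$.
A pattern $([P],f)$ conflicts with a member of $S_t$ whenever $(I,f|_I-1)\in S_t$.
So for each $I$, a uniformly random pattern with interval $I$ belongs to $S_t$ with probability at most $1-q_t$.
By \eqref{eq:parameters}, $g_t\leq\frac13K(1-q_t)$, and the second inequality follows.
\end{proof}

We use the Chernoff bound in the following form (see \cite[Chapter 4]{MU}).
If $X$ is a sum of independent indicator variables, $\E X\leq\nu$ and $0<\eta\leq1$, then $\Pr[X\geq(1+\eta)\nu]\leq e^{-\eta^2\nu/3}$.

\begin{lemma}\label{lem:transfer}
If \eqref{eq:theta} holds, then $\liminf_{a\to\infty}F(a,k)/(a\ln a)\geq1/\theta$.
\end{lemma}

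\begin{proof}
Let $\tau$ be the number of patterns on $[P]$, and fix an integer $M\geq P^2$ with $\eta^2\theta PM>6\tau$.
Note that $M$ does not depend on $L$.
For each node $t$ and each interval $I$, generate $\lfloor Mw(I)\rfloor R^{L-1-{\rm depth}(t)}$ routes born at $t$ with interval $I$, all independently.
Let $H_L$ be their route graph.
Then
\[
|V(H_L)|\geq LR^{L-1}(M\omega-P^2)\geq LR^{L-1}M(\omega-1).
\]
By Lemma~\ref{lem:plan}, the expected number of routes that fit a given plan is at most $\nu=(1+2\eta)\theta PMR^{L-1}$.
There are at most $2^{2\tau R^{L-1}}$ plans, which is less than $e^{\eta^2\nu/3}$.
So with positive probability no plan is fitted by more than $(1+\eta)\nu$ routes.
Fix such an outcome.
Then
\[
\alpha(H_L)\leq a_L:=(1+5\eta)\theta PMR^{L-1}.
\]

Given a large $a$, let $L$ be largest with $a_L\leq\eta a$.
For fixed $P$ we have $L=\ln a/\ln R-O(1)$.
The disjoint union of $\lfloor a/a_L\rfloor\geq(1-\eta)a/a_L$ copies of $H_L$ has independence number at most $a$, and it has tree-chromatic number at most $k$ by Lemma~\ref{lem:route-chi}.
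By Proposition~\ref{prop:reduction},
\[
\liminf_{a\to\infty}\frac{F(a,k)}{a\ln a}\geq\frac{(1-\eta)(\omega-1)}{(1+5\eta)\,\theta P\ln R}.
\]
The right-hand side tends to $1/\theta$ as $P\to\infty$.
\end{proof}

Combining Lemma~\ref{lem:transfer} with Lemmas~\ref{lem:val-all} and~\ref{lem:val-exact}, and letting $\ell\to\infty$, we obtain Theorem~\ref{thm:all-k} and the lower bound in Theorem~\ref{thm:exact}.

\begin{corollary}\label{cor:lower}
The quantity $\liminf_{a\to\infty}F(a,k)/(a\log_2a)$ is at least $k-1$ for every $k\geq2$, and at least $c_k$ for every $k\geq100$.
\end{corollary}

\section{The matching upper bound}\label{sec:upper}

Fix $k\geq1000$ and put $p=1/k$.
Let $H$ be a graph with a tree-decomposition $(T,\{X_t\}_{t\in V(T)})$ whose bags induce $k$-colorable graphs.
Fix an integer $N\geq1$, and define
\[
\mu(U)=\alpha(H[U])+\frac{|U|}N\quad\text{for }U\subseteq V(H),\qquad
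\psi(x)=x\,\big(7+\ln(N^2x)\big),\qquad
D_N=\sum_{h<N}d_hp^h .
\]
Two vertex sets are \emph{anticomplete} if they are disjoint and no edge joins them.
The function $\mu$ is monotone, and it is additive on anticomplete sets.

We shall show that $pD_N|U|\leq\psi(\mu(U))$ for every non-empty $U$.
The upper bound in \cite{Lin} removes one separator at a time.
We remove a whole path of bags, chosen as in a heavy path decomposition \cite{ST}, and we count its vertices by averaging over shifted grids, in the spirit of the shifting technique of \cite{HM}.
The first lemma lays out this path on a line.

\begin{lemma}\label{lem:layout}
Let $U\subseteq V(H)$ be non-empty and let $x=\mu(U)$.
There are a partition of $U$ into a possibly empty set $Z$ and pairwise anticomplete non-empty sets $U_1,\dots,U_q$ $(q\geq0)$, segments $K_i=[y_i,y_i+m_i]\subseteq[0,x]$ with disjoint interiors and $m_i=\mu(U_i)$, and closed segments $I_v\subseteq[0,x]$ of length at least $1/N$ for $v\in Z$, with the following properties.
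\begin{enumerate}
\item $m_i\leq y_i$ and $m_i\leq x-y_i-m_i$ for every $i$.
\item If $v,v'\in Z$ are adjacent, then $I_v\cap I_{v'}\neq\emptyset$.
If $v\in Z$ has a neighbor in $U_i$, or if $I_v$ meets the interior of $K_i$, then $K_i\subseteq I_v$.
\item For all but finitely many $y\in[0,x]$, the set $Z_y=\{v\in Z:y\in I_v\}$ induces a $k$-colorable graph, and every stable set $Y\subseteq Z_y$ has size at most the length of $\bigcup_{v\in Y}I_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a node $t$ and a component of $T-t$, consider the set of vertices of $U$ that occur only in bags of that component.
There is a node $r$ for which all these sets have $\mu\leq x/2$.
Otherwise each node points to a component that violates this, some edge is used in both directions, and we obtain two anticomplete subsets of $U$ with $\mu>x/2$.

Root $T$ at $r$, and attach to $r$ two new leaves with empty bags.
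Let $V_t$ be the set of vertices of $U$ that occur only in bags of the subtree rooted at $t$.
Let $Q$ be a path that goes from $r$ to two children with the largest values of $\mu(V_t)$ and then, on both sides, keeps moving to a child with the largest value until it reaches a leaf.
Let $Z$ consist of the vertices of $U$ in bags of $Q$.
Let $U_1,\dots,U_q$ be the non-empty sets $V_{t'}$ such that $t'$ is not in $Q$ but its parent $t$ is; we say that such a set \emph{hangs} at $t$.
These sets are pairwise anticomplete and partition $U\setminus Z$.

For $t\in V(Q)$, let $x_t=\mu(V_t)-\sum_{t'}\mu(V_{t'})$, where $t'$ ranges over the children of $t$ in $Q$.
Then $\sum_tx_t=x$.
Moreover, $x_t$ is at least the sum of $\mu(U_i)$ over the sets hanging at $t$, plus $1/N$ for each vertex of $U$ whose highest bag is at $t$.
Divide $[0,x]$ into consecutive closed segments $J_t$ of lengths $x_t$, in the order of $Q$.
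Inside $J_t$, choose segments $K_i$ of lengths $m_i$ with disjoint interiors for the sets $U_i$ hanging at $t$.
For $v\in Z$, let $I_v$ be the union of the segments $J_t$ with $t\in V(Q)$ and $v\in X_t$.
The highest bag of $v$ lies on $Q$, so $|I_v|\geq1/N$.

Let $U_i$ hang at $t$.
On a side of $J_t$ that corresponds to a child $t'$ of $t$ in $Q$, the remaining length is $\mu(V_{t'})\geq m_i$.
If $t\neq r$, then the length on the other side is $x-\mu(V_t)\geq x/2\geq m_i$.
This proves property~1.

Adjacent vertices of $Z$ share a bag of $Q$ by the Helly property of subtrees.
If $U_i$ hangs at $t$, then either hypothesis in the second part of property~2 implies $v\in X_t$, so $K_i\subseteq J_t\subseteq I_v$.

Finally, let $y$ be interior to $J_t$.
Then $Z_y\subseteq X_t$.
For a non-empty stable set $Y\subseteq Z_y$, the nodes of $Q$ whose bags meet $Y$ form a subpath $Q'$.
Let $t^*$ be its highest node.
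Then $Y\subseteq V_{t^*}$, and $Y$ is anticomplete to $V_{t'}$ for each node $t'$ of $Q-Q'$ whose parent is in $Q'$.
Summing over these $t'$, we obtain $|Y|\leq\mu(V_{t^*})-\sum_{t'}\mu(V_{t'})=\sum_{s\in V(Q')}x_s$, which is the length of $\bigcup_{v\in Y}I_v$.
\end{proof}

In the next two lemmas we keep this notation and put $x_0=x-\sum_im_i$.
Property~1 gives a saving of $x/50$, which will pay for the interaction between $Z$ and the sets $U_i$.

\begin{lemma}\label{lem:saving}
Both $\sum_im_i\ln\frac{2(y_i+m_i)}x$ and $\sum_im_i\ln\frac{2(x-y_i)}x$ are at most $6x_0-\frac x{50}$.
\end{lemma}

\begin{proof}
By symmetry and scaling, it suffices to treat the first sum when $x=1$.
The function $1+\ln z$ has integral $0$ over $[0,1]$, and integral at least $x_0\ln x_0$ over any subset of measure $x_0$.
Integrating it over the segments $K_i$ therefore gives
\[
\sum_i\Big(m_i\ln(y_i+m_i)+y_i\ln\Big(1+\frac{m_i}{y_i}\Big)\Big)\leq-x_0\ln x_0\leq5x_0+e^{-6}.
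\]
Since $m_i\leq y_i$, we have $y_i\ln(1+m_i/y_i)\geq m_i\ln2$.
If $y_i\geq1/2$, then $m_i\leq(1-y_i)/2\leq y_i/2$, and this lower bound improves to $m_i\ln(9/4)$.
If $y_i<1/2$, then $y_i+m_i\leq(1+y_i)/2<3/4$.
So the segments with $y_i\geq1/2$ have total length at least $1/4-x_0$, and
\[
\sum_im_i\ln(2(y_i+m_i))\leq5x_0+e^{-6}-\Big(\frac14-x_0\Big)\ln\frac98\leq6x_0-\frac1{50}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:spine}
We have $pD_N|Z|\leq\psi(x)-\sum_i\psi(m_i)$.
\end{lemma}

\begin{proof}
A \emph{grid} is a pair $(s,z)$ of reals with $s\geq N^{-2}$ and $0\leq z<s$.
Its \emph{centers} are the points of $z+s\Z$, its \emph{cuts} are the points of $z+s/2+s\Z$, and its \emph{cells} are the segments between consecutive cuts.
We give the set of grids the measure $s^{-2}\,dz\,ds$.
We discard the null set of grids in which a center or a cut is an end of some $I_v$ or $K_i$, or is an exceptional point in property~3.

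A grid \emph{serves} $v\in Z$ with \emph{order} $h$ if $I_v$ meets exactly $h+1$ cells and contains the center of each of them.
In this case $v$ \emph{earns} $p^{h+1}$ from the grid.
Equivalently, $|I_v|=s(h+\xi+\zeta)$ with $\xi,\zeta\in(0,1/2)$, where $\xi s$ and $\zeta s$ are the distances from the ends of $I_v$ to its first and last center.
In the coordinates $(\xi,\zeta)$, the measure is $d\xi\,d\zeta/(h+\xi+\zeta)$.
If $h<N$, then the condition $s\geq N^{-2}$ holds automatically, so by \eqref{eq:dh} the grids serving $v$ with order $h$ have measure $d_h$.
Thus the earnings of all vertices, integrated over all grids, are at least $pD_N|Z|$.

We now bound this integral from above.
Call a cut \emph{hard} if it lies in some $K_i$ with $s\leq500m_i$.
Call a served vertex $v$ \emph{hard} if $I_v$ contains a hard cut, and \emph{easy} otherwise.

\medskip\noindent\emph{Hard vertices.}
Let $y\in K_i$ be a hard cut, and suppose that $v\in Z_y$ is served with order $h$.
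Then $h\geq1$ and $I_v\subseteq[y-hs,y+hs]$.
Also $K_i\subseteq I_v$ by property~2, so $s\geq m_i/(h+1)$.
By property~3, there are at most $2khs$ such vertices for given $y$ and $h$, and together they earn at most $2hsp^h$.
For fixed $s$, the integral over $z$ of the number of cuts in $K_i$ is $m_i$.
So the integrated earnings of hard vertices are at most
\begin{equation}\label{eq:hard}
\sum_i\sum_{h\geq1}\int_{m_i/(h+1)}^{500m_i}2hsp^h\,m_i\,\frac{ds}{s^2}
=\sum_im_i\sum_{h\geq1}2hp^h\ln(500(h+1))\leq0.014\,x,
\end{equation}
where we used $p\leq1/1000$.

\medskip\noindent\emph{Easy vertices.}
Fix a grid.
For each center $y\in[0,x]$, fix a $k$-coloring of $H[Z_y]$ and choose one of the $k$ colors uniformly, independently for different centers.
Let $Y$ be the set of easy vertices $v$ that have the chosen color at every center in $I_v$.
Then $\E|Y|$ equals the earnings of the easy vertices.
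If two served vertices are adjacent, then their segments meet a common cell, and both contain its center.
Hence $Y$ is stable.

Say that the grid \emph{blocks} $i$ if $K_i\subseteq I_v$ for some easy vertex $v$.
By property~2, $Y$ is anticomplete to $U_i$ whenever $i$ is not blocked.
Since $\mu(U)=x$, it follows that
\[
|Y|\leq x-\sum_{i\text{ not blocked}}m_i=x_0+\sum_{i\text{ blocked}}m_i .
\]
We need to integrate this only over the grids with a center in $[0,x]$, which have measure
\[
\int_{N^{-2}}^\infty\min\{s,x\}\,\frac{ds}{s^2}=1+\ln(N^2x).
\]
If $i$ is blocked, then either $K_i$ contains a cut and $s>500m_i$, or $K_i$ lies in one cell whose center $y$ belongs to $[0,x]$.
The grids of the first kind have measure at most $\int_{500m_i}^\infty m_is^{-2}\,ds=0.002$.
Those of the second kind satisfy $s\geq2|y-y_i-m_i/2|+m_i$, so they have measure at most
\[
\int_0^x\frac{dy}{2|y-y_i-m_i/2|+m_i}=\frac12\ln\frac{2(y_i+m_i)}{m_i}+\frac12\ln\frac{2(x-y_i)}{m_i}.
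\]
By Lemma~\ref{lem:saving}, the integrated earnings of easy vertices are therefore at most
\[
x_0\big(1+\ln(N^2x)\big)+0.002\,x+\sum_im_i\ln\frac x{m_i}+6x_0-\frac x{50}.
\]
Adding \eqref{eq:hard}, we conclude that
\[
pD_N|Z|\leq x_0\big(7+\ln(N^2x)\big)+\sum_im_i\ln\frac x{m_i}=\psi(x)-\sum_i\psi(m_i).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
The lower bound is in Corollary~\ref{cor:lower}.
In Lemma~\ref{lem:layout}, each $U_i$ is a proper subset of $U$, since $m_i\leq x/3$.
So Lemma~\ref{lem:spine} and induction on $|U|$ give
\begin{equation}\label{eq:final}
pD_N|U|\leq\psi(\mu(U))\qquad\text{for every non-empty }U\subseteq V(H).
\end{equation}
Fix $\varepsilon>0$.
Suppose that $\alpha(H)\leq a$, $\treex(H)\leq k$, and $H$ has a set $U$ of exactly $\lceil(1+\varepsilon)c_ka\log_2a\rceil$ vertices.
Take $N=\lceil\ln^2a\rceil$.
As $a\to\infty$, we have $D_N\to D(p)$ and $\mu(U)\leq(1+o(1))a$.
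So the left-hand side of \eqref{eq:final} is $(1+\varepsilon+o(1))\,a\ln a$, while the right-hand side is at most $(1+o(1))\,a\ln a$.
This is impossible for large $a$.
By Proposition~\ref{prop:reduction}, $F(a,k)\leq(1+\varepsilon)c_ka\log_2a$ for all large $a$.
\end{proof}

\end{document}
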